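\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\f}{\mathbf{f}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\hat{\mathbb{C}}}
\newcommand{\cD}{\overline{D}}
\newcommand{\inte}{\operatorname{int}}

\title{Local connectivity for unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the topology of Julia sets of the holomorphic correspondences $(w-c)^q=z^p$. If $p>q\geq 8$, every connected filled Julia set in this family is locally connected. No assumption is made on the multipliers or on the recurrence of the critical point. The same holds when $q\geq 5$ and $p$ is large. For polynomials the statement is false. One part of the proof applies to all holomorphic correspondences on the sphere: a connected hyperbolic repeller is locally connected, however its branches overlap. In particular, the quasi-solenoids of Siqueira and Smania project onto Peano continua.
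\end{abstract}

\maketitle

\section{Introduction: definitions and main results}

When the filled Julia set of $z^d+c$ is connected and locally connected, it has a complete combinatorial model. Deciding when this happens is one of the central problems of complex dynamics. Local connectivity holds in the hyperbolic and subhyperbolic cases \cite{DH}. By a theorem of Yoccoz, it also holds for finitely renormalizable quadratic polynomials whose cycles all repel. It fails in the presence of a Cremer cycle and for some infinitely renormalizable maps; see \cite{M1,M2}.

Here we consider the same problem for the multivalued family
\begin{equation}\label{fam}
\f_c(z)=\{w\in\C:(w-c)^q=z^p\},\qquad p>q\geq2 .
\end{equation}
Informally, $\f_c(z)=z^\beta+c$ with $\beta=p/q$. The integers $p$ and $q$ need not be coprime. The \emph{filled Julia set} $K_c$ consists of the points that have at least one bounded forward orbit. The \emph{Julia set} $J_c$ is the closure of the union of the repelling cycles.

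Siqueira and Smania \cite{SS} studied \eqref{fam} as a complex extension of the unimodal family $|x|^\beta+c$ and constructed holomorphic motions of its hyperbolic sets. The monotonicity conjecture which they mention as motivation has since been proved by real methods \cite{Sm}. Later work on \eqref{fam} treats hyperbolic parameters \cite{BLS,Si} and Misiurewicz parameters \cite{MS}. Our main results concern all parameters.

\subsection{Filled Julia sets}
Call $(p,q)$ \emph{admissible} if either
\[
p>q\geq 8,\qquad\text{or}\qquad q\in\{5,6,7\}\ \text{ and }\ p\geq p_0,
\]
where $p_0$ is an absolute constant fixed in \S\ref{constants}. Thus all but finitely many pairs with $q\geq5$ are admissible.

\begin{thm}[Theorem \ref{LC}]\label{A}
Let $(p,q)$ be admissible and let $c\in\C$. If $K_c$ is connected, then it is locally connected.
\end{thm}

Indifferent fixed points of every multiplier occur in these families (\S\ref{cremer}). They do no harm because they lie in the interior of $K_c$. Our Main Theorem \ref{main} says that a single bounded orbit of the critical point forces $K_c$ to contain a disk outside which all branches of $\f_c$ expand. This also gives the following result. Put $M_0=\{c:0\in K_c\}$.

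\begin{thm}[Short version of Theorem \ref{geom}]\label{B}
Let $(p,q)$ be admissible and let $c\in M_0$. Then $K_c$ is rectifiably connected and is the closure of its interior. Its boundary has dimension less than $2$ and meets no non-repelling cycle. The map $c\mapsto K_c$ is continuous on $M_0$.
\end{thm}

By contrast, the boundary of a quadratic filled Julia set can have dimension $2$ \cite{Sh}, and even positive area \cite{BuC}. The quadratic filled Julia set is also discontinuous at parabolic parameters \cite{D}.

\subsection{Hyperbolic repellers}
For correspondences, escape of the critical point does not force $K_c$ to be disconnected; see \cite{BLS}. Such parameters are covered by a general theorem, which needs no separation condition on the branches.

\begin{thm}[Theorem \ref{hyp}]\label{Cc}
Every connected hyperbolic repeller of a holomorphic correspondence on $\sphere$ is locally connected.
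\end{thm}

This includes the Julia sets of finitely generated expanding rational semigroups. For a single rational map the result is classical \cite[\S19]{M1}. That proof uses the fact that the map permutes the complementary components by proper maps, which fails when branches overlap. We use instead the subdivision argument of Hata \cite{H} for iterated function systems. Our inverse branches are defined only locally, so their monodromy has to be controlled. This is done with Borsuk's observation that plane continua are movable \cite{Bo}.

\subsection{Projections of solenoids}
For $c$ near zero, $J_c$ is the projection of an expanding set $J(f_c)\subset\C^2$ which moves holomorphically \cite{SS}. This set is locally the product of an arc and a Cantor set, so it is nowhere locally connected. Its projection behaves differently.

\begin{thm}[Theorems \ref{peano} and \ref{fat}]\label{Dd}
For all $p>q\geq2$ and all $c$ near zero, $J_c$ is a Peano continuum. If $\beta<1+\cot(\pi/q)$ and $c\neq0$ is small, then $J_c$ has nonempty interior.
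\end{thm}

The second assertion shows that the Hausdorff dimension of $J(f_c)$ can be discontinuous at $c=0$, where it was expected in \cite{SS} to be real analytic.

\subsection{What is not proved}
We do not obtain Theorem \ref{A} for all pairs. For a pair that is not admissible, we prove it only when $c\notin M_0$, or when $q\geq3$ and $|c|\leq1$. We also make no claim about the local connectivity of $J_c$ at non-hyperbolic parameters.

\subsection{Notation and terminology}
As in \cite{SS}, boldface letters denote multifunctions. The elements of $\f(z)$ are the \emph{images} of $z$, and $\f^{-1}(X)$ is the set of points with at least one image in $X$. An \emph{orbit} is a sequence in which each term is an image of the previous one.

We write $D(x,t)$ for the open Euclidean disk and $\cD(x,t)$ for its closure. Homotopies of paths fix the endpoints. A \emph{Peano continuum} is a locally connected continuum. We use \emph{Sierpi\'nski's criterion} \cite[Ch.~VIII]{N}: a continuum is locally connected if, for every $\epsilon>0$, it is a finite union of connected sets of diameter less than $\epsilon$.

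Put $\theta=\pi/q$ and, for $x,t\geq0$,
\begin{equation}
m(x,t)=|x-te^{i\theta}|=\sqrt{x^2-2xt\cos\theta+t^2}.
\end{equation}
This function is convex in $(x,t)$. The images of $z$ are the points $c+\xi$, where $\xi$ runs over the vertices of a regular $q$-gon centred at $0$. Given $x\in\C$, one vertex of such a polygon makes an angle at most $\theta$ with $-x$. This vertex satisfies
\begin{equation}\label{gon}
|x+\xi|\leq m(|x|,|\xi|).
\end{equation}

\section{Local connectivity of hyperbolic repellers}

In this section, distances and lengths are spherical.

\subsection{Hyperbolic repellers}
A \emph{holomorphic correspondence} $\f$ on $\sphere$ is given by a compact Riemann surface $\Gamma$, possibly disconnected, and two holomorphic maps $\pi_1,\pi_2:\Gamma\to\sphere$ which are nonconstant on every component. We set $\f=\pi_2\circ\pi_1^{-1}$. Away from the critical values of $\pi_2$, the inverse $\f^{-1}$ is locally a finite union of holomorphic maps, the \emph{inverse branches}. For \eqref{fam}, these critical values lie in $\{c,\infty\}$.

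\begin{defi}\label{rep}
A nonempty compact set $\Lambda$ is a \emph{hyperbolic repeller} if
\begin{itemize}
\item[(a)] $\f^{-1}(\Lambda)=\Lambda$;
\item[(b)] $\Lambda$ contains no critical value of $\pi_2$;
\item[(c)] for some $N\geq1$, every composition of $N$ inverse branches has derivative of norm less than $1$ at every point of $\Lambda$.
\end{itemize}
\end{defi}

Condition (c) holds if the inverse branches uniformly contract some conformal metric on $\Lambda$, as is required in \cite{SS}.

By compactness, there are $\lambda<1$ and $\epsilon>0$ such that these $N$-fold compositions are defined near every point of
\[
V=\{z:d(z,\Lambda)<\epsilon\}
\]
and have derivative of norm at most $\lambda$ there. A \emph{lift} of a path in $V$ is its image under the analytic continuation of one such composition. Lifting multiplies length by at most $\lambda$. By lifting a shortest arc from a point of $V$ to $\Lambda$, we see that lifts stay in $V$. By the monodromy theorem, homotopies in $V$ lift to homotopies in $V$.

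\subsection{Paths near a plane continuum}
The next lemma is a form of the movability of plane continua \cite{Bo}. It is the only step that needs planarity.

\begin{lem}\label{mov}
Let $\Lambda\subset\sphere$ be a continuum with more than one point, and let $V$ be an open neighbourhood of $\Lambda$. There is an open set $W$, with $\Lambda\subset W\subset V$, which has the following property. For every open $W'\supset\Lambda$, every geodesic arc in $W$ with endpoints in $\Lambda$ is homotopic in $W$ to a path in $W'$.
\end{lem}

\begin{proof}
Each component of $\sphere-\Lambda$ is conformally a disk. Only finitely many of them, say $U_1,\dots,U_k$, meet the compact set $\sphere-V$. Choose Riemann maps $\phi_i:D(0,1)\to U_i$ and $s<1$ with $U_i-V\subset\phi_i(\cD(0,s))$. Put
\[
W=\sphere-\bigcup_i\phi_i(\cD(0,s)).
\]

Let $\alpha$ be an arc as in the statement. Only finitely many components $U$ of $\sphere-\Lambda$ meet $\sphere-W'$. For each of them, choose a Riemann map $\phi$ with $\phi(0)\notin\alpha$, taking $\phi=\phi_i$ if $U=U_i$. Choose $s'<1$ with $U-W'\subset\phi(D(0,s'))$. On $U-\{\phi(0)\}$ apply the deformation
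\[
\phi(\zeta)\mapsto\phi\Big(\max\{|\zeta|,\tau s'\}\,\frac{\zeta}{|\zeta|}\Big),\qquad 0\leq\tau\leq1 .
\]
It is the identity outside a compact subset of $U$. It never decreases $|\zeta|$, so it keeps points of $W$ in $W$. These finitely many deformations carry $\alpha$ into $W'$.
\end{proof}

\subsection{Links}
Let $\Lambda$ be a connected hyperbolic repeller with more than one point, and take $V$ and $W$ as above. Fix a small $\delta>0$ such that every disk of radius $10\delta$ centred on $\Lambda$ lies in $W$.

A \emph{link of order $0$} is a geodesic arc of length at most $\delta$ with endpoints in $\Lambda$. A \emph{link of order $n+1$} is a lift of a link of order $n$. A link of order $n$ has its endpoints in $\Lambda$ and has length at most $\lambda^n\delta$. Constant paths in $\Lambda$ are links of every order.

Cover $\Lambda$ by finitely many closed disks $B$ of diameter at most $\delta$ centred on $\Lambda$. A \emph{piece of order $n$} is a set $g(\Lambda\cap B)$, where $g$ is a composition of $nN$ inverse branches defined on $B$. By Definition \ref{rep}(a), the pieces of order $n$ form a finite cover of $\Lambda$ by compact subsets. Any two points of such a piece are joined by a link of order $n$.

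\begin{lem}[Subdivision]\label{sub}
There is $M\geq2$ such that every link of order $n\geq0$ is homotopic in $V$ to a product of $M$ links of order $n+1$.
\end{lem}

\begin{proof}
Since homotopies lift, it suffices to treat $n=0$. Choose $\eta\in(0,\delta)$ so that any two pieces of order $1$ at distance at most $\eta$ intersect. Write $[x,y]$ for the shortest arc between two nearby points. If $x,y\in\Lambda$ and $d(x,y)\leq\eta$, then $x$ and $y$ lie in intersecting pieces. Hence
\begin{equation}\label{two}
[x,y]\ \text{is homotopic in $V$ to a product of two links of order }1,
\end{equation}
because all three paths lie in the disk of radius $10\delta$ about $x$.

Next let $x,y\in\Lambda$ with $d(x,y)\leq3\delta$. By Lemma \ref{mov}, $[x,y]$ is homotopic in $V$ to a path in the $\eta/3$-neighbourhood of $\Lambda$. Divide this path into subpaths of diameter at most $\eta/3$, and move each division point to a nearest point of $\Lambda$. This shows that $[x,y]$ is homotopic in $V$ to a product of arcs as in \eqref{two}. It is therefore homotopic to a finite product of links of order $1$.

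It remains to bound the number of factors. Fix a finite $\eta$-net $S\subset\Lambda$. Given a link $[x,y]$ of order $0$, choose $x',y'\in S$ within $\eta$ of $x,y$. Then $[x,y]$ is homotopic in $V$ to $[x,x'][x',y'][y',y]$. The outer factors are covered by \eqref{two}. The middle factor has length at most $3\delta$ and belongs to a finite list. Adding constant links makes the number of factors exactly $M$.
\end{proof}

\begin{thm}[Hyperbolic repellers]\label{hyp}
A connected hyperbolic repeller $\Lambda\subset\sphere$ is a Peano continuum.
\end{thm}

\begin{proof}
We may assume that $\Lambda$ is not a point. Let $\gamma_0:[0,1]\to V$ be a link of order $n$. By Lemma \ref{sub} we can define paths $\gamma_k$ inductively, so that $\gamma_k$ is a link of order $n+k$ on each interval $[jM^{-k},(j+1)M^{-k}]$, and $\gamma_{k+1}=\gamma_k$ at the endpoints of these intervals. Then
\[
\sup_t d(\gamma_{k+1}(t),\gamma_k(t))\leq(M+1)\lambda^{n+k}\delta .
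\]
So $\gamma_k$ converges uniformly. The limit is a path in $\Lambda$ with the same endpoints as $\gamma_0$. Its diameter is at most $C\lambda^n$, where $C$ does not depend on the link.

Thus each piece of order $n$ lies in a connected subset of $\Lambda$ of diameter at most $2C\lambda^n$. Sierpi\'nski's criterion applies.
\end{proof}

\section{Filled Julia sets and their cores}

\subsection{The escape radius}
Let $R=R(c)\geq1$ be the positive root of
\begin{equation}
R^\beta=R+|c|.
\end{equation}
It depends continuously on $c$. If $|z|>R$ and $w\in\f_c(z)$, then
\[
|w|-|z|\geq|z|^\beta-|z|-|c|>0,
\]
and this lower bound increases with $|z|$. So all orbits of $z$ tend to infinity with increasing moduli. The compact sets
\[
K^n=\f_c^{-n}(\cD(0,R))
\]
therefore decrease. Each point has finitely many images, so K\"onig's lemma gives $K_c=\bigcap_nK^n$. Clearly $\f_c^{-1}(K_c)=K_c$, and $0\in K_c$ if and only if $c\in K_c$.

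The branch of $\f_c$ taking $z\neq0$ to $w$ has derivative
\begin{equation}\label{der}
\beta\,\frac{w-c}{z},\qquad\text{of modulus }\ \beta|z|^{\beta-1}.
\end{equation}

\begin{lem}\label{esc}
If $0\notin K_c$, then $K_c$ is a hyperbolic repeller.
\end{lem}

\begin{proof}
This is the usual argument with the hyperbolic metric. The set $P=\bigcup_{n\geq0}\f_c^n(c)$ is disjoint from $K_c$. Since $c\notin K^n$ for some $n$, every bounded set contains only finitely many points of $P$.

Fix $R'>R$ and put $U=D(0,R')-P$. As $P$ is forward invariant,
\[
\f_c^{-1}(U)\subset U\cap D(0,R''),\qquad R''=(R'+|c|)^{1/\beta}<R'.
\]
Since $c\notin U$, each inverse branch extends to a holomorphic map from the universal cover of $U$ into $U$. This map is not onto. By the Schwarz--Pick lemma it strictly contracts the hyperbolic metric at every point. The contraction is uniform on the compact set $K_c\subset U$.
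\end{proof}

\subsection{Cores}
\begin{defi}\label{core}
A disk $T=\cD(0,r)$ is a \emph{core} of $\f_c$ if
\[
\text{(a) }\ \beta r^{\beta-1}>1,\qquad\text{(b) }\ |c|\leq r+r^\beta,\qquad\text{(c) }\ T\subset K_c .
\]
\end{defi}

Suppose that $T$ is a core, and put $\lambda=(\beta r^{\beta-1})^{-1}<1$. If $w\in\f_c(z)$, then $z\in T$ if and only if $w\in\cD(c,r^\beta)$.

Let $z\notin T$, let $w\in\f_c(z)$, and let $\gamma$ be a rectifiable path starting at $w$. Continue the inverse branch $w\mapsto z$ along $\gamma$ until $\gamma$ ends or first meets $\cD(c,r^\beta)$. We call the resulting path the \emph{stopped lift} of $\gamma$. It starts at $z$ and lies in $\f_c^{-1}(\gamma)$. It ends either in $T$ or at a preimage of the endpoint of $\gamma$. By \eqref{der}, its length is at most $\lambda$ times the length of $\gamma$.

\begin{thm}[Inner geometry]\label{inner}
Suppose that $\f_c$ has a core $T$. Then:
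\begin{itemize}
\item[(a)] there is $L$ such that every point of $K_c$ is joined to $T$ by a path in $K_c$ of length at most $L$;
\item[(b)] $K_c$ is a Peano continuum;
\item[(c)] the open set $\bigcup_{k\geq0}\f_c^{-k}(\inte T)$ is a dense subset of $K_c$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Put $L=R+2r/(1-\lambda)$. We show by induction that every point of $K^n$ is joined to $T$ by a path in $K^n$ of length at most $L$. This is clear for $n=0$.

Let $z\in K^{n+1}-T$ and choose an image $w\in K^n$. Join $w$ to $T$ by such a path. By Definition \ref{core}(b), we can prolong it by a segment in $T$ to a point of $\cD(c,r^\beta)$. The whole path lies in $K^n$, because $T\subset K_c$. Its stopped lift lies in $K^{n+1}$, ends in $T$, and has length at most $\lambda(L+2r)\leq L$. This completes the induction. The Arzel\`a--Ascoli theorem now gives (a).

(b) By (a), $K_c$ is connected. Call a finite set $S\subset K_c$ an \emph{inner $\epsilon$-net} if every point of $K_c$ is joined to $S$ by a path in $K_c$ of length at most $\epsilon$. Then $\{0\}$ is an inner $(L+r)$-net.

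Let $S$ be an inner $\epsilon$-net, and let $S'\subset T$ be a finite Euclidean $(1-\lambda)\epsilon/2$-net of the convex set $T$. Stopped lifts of length at most $\lambda\epsilon$ join every point of $K_c-T$, within $K_c$, to $T\cup\f_c^{-1}(S)$. Hence $S'\cup\f_c^{-1}(S)$ is an inner $(1+\lambda)\epsilon/2$-net. So inner $\epsilon$-nets exist for all $\epsilon>0$, and Sierpi\'nski's criterion gives (b).

(c) Start from (a) and take stopped lifts $n$ times. Every point of $K_c$ is then seen to lie within $\lambda^nL$ of $\bigcup_{k\leq n}\f_c^{-k}(T)$. The sets of images and of preimages of a point depend continuously on the point. So $\f_c^{-k}(\inte T)$ is open, and it is dense in $\f_c^{-k}(T)$.
\end{proof}

\subsection{Existence of cores}
A core contains $0$, so it can exist only if $c\in M_0$. For admissible pairs this condition is also sufficient.

\begin{mthm}[Cores]\label{main}
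Let $(p,q)$ be admissible. There is $\mu\in(1,2)$ such that, for every $c\in M_0$, the disk
\[
T_c=\cD\big(0,\mu^{-1/\beta}R(c)\big)
\]
is a core of $\f_c$. If $q\geq8$, one may take $\mu=1.21$.
\end{mthm}

\begin{proof}
See \S\ref{proof}.
\end{proof}

\section{Applications of Theorem \ref{main}}

\begin{thm}[Local connectivity]\label{LC}
If $(p,q)$ is admissible, then every connected $K_c$ is a Peano continuum.
\end{thm}

\begin{proof}
If $c\notin M_0$, use Lemma \ref{esc} and Theorem \ref{hyp}. This case does not need admissibility. If $c\in M_0$, use Theorems \ref{main} and \ref{inner}.
\end{proof}

\subsection{The boundary and the dependence on the parameter}

\begin{thm}[Geometry of filled Julia sets]\label{geom}
Let $(p,q)$ be admissible and let $c\in M_0$. Then:
\begin{itemize}
\item[(a)] $K_c$ is the closure of its interior, and any two of its points are joined by a rectifiable path in $K_c$;
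\item[(b)] every non-repelling cycle in $\C$ lies in $\inte K_c$;
\item[(c)] $\partial K_c$ is porous, and so has upper box dimension less than $2$;
\item[(d)] the restriction of $c'\mapsto K_{c'}$ to $M_0$ is continuous at $c$ in the Hausdorff metric.
\end{itemize}
\end{thm}

\begin{proof}
Let $T_c=\cD(0,r)$ be the core given by Theorem \ref{main}. Part (a) follows from Theorem \ref{inner}.

(b) By \eqref{der}, a cycle that avoids $\inte T_c$ is repelling. A cycle that meets $\inte T_c$ lies in the open set of Theorem \ref{inner}(c).

(c) Let $x_0\in\partial K_c$ and let $(x_k)$ be a bounded orbit of $x_0$. Preimages of interior points of $K_c$ are interior points, so every $x_k$ lies in $\partial K_c$. Therefore $|x_k|\geq r$ and $|x_{k+1}-c|\geq r^\beta$.

Choose $\epsilon_0\in(0,r^\beta)$ so that the inverse branches contract uniformly on $\{|w-c|\geq r^\beta-\epsilon_0\}$. The inverse branch taking $x_{k+1}$ to $x_k$ maps $D(x_{k+1},\epsilon_0)$ univalently into $D(x_k,\epsilon_0)$. By composition we get univalent maps $g_n$ on $D(x_n,\epsilon_0)$ which take $x_n$ to $x_0$ and take points of $K_c$ to points of $K_c$. The numbers $|g_n'(x_n)|$ decrease to zero, and the ratio of consecutive ones is at least $(\beta R^{\beta-1})^{-1}$.

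By (a) and compactness, there is $\epsilon_1>0$ such that $K_c\cap D(x,\epsilon_0/2)$ contains a disk of radius $\epsilon_1$ for every $x\in K_c$. Apply the Koebe theorems to the maps $g_n$. For all small $t$, the set $K_c\cap D(x_0,t)$ then contains an open disk of radius $bt$, where $b>0$ does not depend on $x_0$ or $t$. Such a disk misses $\partial K_c$.

(d) Let $c_j\to c$ and $z_j\to z$, with $z_j\in K_{c_j}$. A diagonal argument produces a bounded orbit of $z$, so $z\in K_c$. Conversely, let $z\in\f_c^{-k}(\inte T_c)$. For $c'\in M_0$ near $c$ we have $z\in\f_{c'}^{-k}(\inte T_{c'})\subset K_{c'}$. Such points $z$ are dense in $K_c$ by Theorem \ref{inner}(c).
\end{proof}

\subsection{Indifferent fixed points}\label{cremer}
Every number $\omega$ with $|\omega|=1$ is the multiplier of a fixed point of some $\f_c$. Indeed, solve $z^{p-q}=(\omega/\beta)^q$ and put $c=z-\omega z/\beta$. For these parameters, three branches are already enough.

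\begin{thm}
Let $p>q\geq3$. If $|c|\leq1$, then $K_c$ is a Peano continuum. In particular, this holds whenever $\f_c$ has an indifferent fixed point, linearizable or not.
\end{thm}

\begin{proof}
At the corners of $[0,1]^2$ the function $m$ takes the values $0$, $1$, $1$ and $2\sin(\theta/2)\leq1$. By convexity, $m\leq1$ on this square. By \eqref{gon}, every point of $\cD(0,1)$ has an image in $\cD(0,1)$. So this disk is a core, and Theorem \ref{inner} applies.

At an indifferent fixed point $z$ we have $|z|^{\beta-1}=1/\beta$ and $|c|\leq(1+1/\beta)|z|$. Hence $|c|\leq1$, because
\[
(\beta-1)\log(1+1/\beta)\leq1-1/\beta\leq\log\beta .\qedhere
\]
\end{proof}

\section{Julia sets for parameters close to zero}

In this section $p>q\geq2$ are arbitrary. We use three results of \cite[\S\S2--4]{SS}, valid for $c$ near $0$.
\begin{itemize}
\item[(i)] $J_c$ is a hyperbolic repeller. It lies in any given neighbourhood of the unit circle when $c$ is small enough.
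\item[(ii)] $J_c$ is the projection of $J(f_c)\subset\C^2$ to the first coordinate.
\item[(iii)] $J(f_0)$ consists of the points $\big(z_0,\,r_0\sum_{n\geq1}\delta_0^{n-1}z_n\big)$, where $(z_n)$ is an orbit of $\f_0$ in the unit circle.
\end{itemize}
Here $r_0,\delta_0>0$ are the constants of the construction, and $\delta_0$ may be any sufficiently small number.

Fix $A=\{1-\epsilon\leq|z|\leq1+\epsilon\}$ with $\beta(1-\epsilon)^{\beta-1}>1$. For small $c$ we have $|c|<1-\epsilon$, $J_c\subset A$ and $\f_c^{-1}(A)\subset A$. Moreover, the inverse branches contract uniformly on $A$. It follows that
\begin{equation}\label{nest}
J_c=\bigcap_{n\geq0}\f_c^{-n}(A).
\end{equation}
One inclusion follows from $J_c=\f_c^{-n}(J_c)$. For the other, every point of $A$ is joined to $J_c$ by a path in $A$ of bounded length. Pulling these paths back shows that $\f_c^{-n}(A)$ is exponentially close to $J_c$.

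\subsection{The topology of the projection}

\begin{thm}\label{peano}
For every $c$ near $0$, the Julia set $J_c$ is a Peano continuum.
\end{thm}

\begin{proof}
By Theorem \ref{hyp} it suffices to prove that $J_c$ is connected. Let $X\subset A$ be a continuum separating $0$ from $\infty$. We show that $Y=\f_c^{-1}(X)$ is another such continuum. The theorem then follows from \eqref{nest}.

Along an arc from $0$ to $\infty$, a continuous choice of images gives a path from $c$ to $\infty$, and this path meets $X$. So $Y$ separates $0$ from $\infty$. Hence some component $Y_0$ of $Y$ does too.

The set $Y$ is the preimage of the continuum $\{(w-c)^q:w\in X\}$ under the covering $z\mapsto z^p$ of $\C-\{0\}$. Each component of $Y$ maps onto that continuum. So $Y$ is a union of rotated copies of $Y_0$.

Suppose that such a copy $Y_1$ is disjoint from $Y_0$. A point of $Y_1$ of least modulus lies in the component of $\sphere-Y_0$ containing $0$. A point of greatest modulus lies in the component containing $\infty$. This contradicts the connectedness of $Y_1$. Therefore $Y=Y_0$.
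\end{proof}

\subsection{Interior and dimension}

\begin{thm}\label{fat}
Suppose that $\beta<1+\cot\theta$. Then $J_c$ contains an annulus for every small $c\neq0$. If also $\delta_0<1/p$, the Hausdorff dimension of $J(f_c)$ is discontinuous at $c=0$.
\end{thm}

\begin{proof}
Choose $h>\sin\theta$ with $(\beta-1)h<\cos\theta$. Let $|z|=1+y|c|$ with $|y|\leq h$. The images of $z$ have moduli
\[
1+(\beta y+\cos\phi_j)|c|+O(|c|^2),\qquad\phi_j=\phi_0+2j\theta .
\]
Consecutive values $\cos\phi_j$ differ by at most $2\sin\theta$. The largest is at least $\cos\theta$ and the smallest is at most $-\cos\theta$.

If $|\beta y|\leq\cos\theta$, then some $j$ gives $|\beta y+\cos\phi_j|\leq\sin\theta$. Otherwise, the extreme value of sign opposite to $y$ gives
\[
|\beta y+\cos\phi_j|\leq\max\{1-\cos\theta,\ \beta h-\cos\theta\}.
\]
All these bounds are less than $h$. So, for small $c$, every point of the annulus $\big||z|-1\big|\leq h|c|$ has an image in the same annulus. By \eqref{nest}, this annulus lies in $J_c$. By (ii), $\dim J(f_c)\geq2$.

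Now write $z_0=e^{it}$ in (iii), with $0\leq t\leq2\pi$. For each sequence of branches, $z_n$ is a constant multiple of $e^{i\beta^nt}$. Since $\delta_0\beta<1$, the set $J(f_0)$ is a union of uniformly Lipschitz curves. Fixing the first $n$ branches shows that it lies within $O(\delta_0^n)$ of $q^n$ of these curves. Hence
\[
\dim J(f_0)\leq1+\frac{\log q}{\log(1/\delta_0)}<2 .\qedhere
\]
\end{proof}

Similar jumps in dimension are known for self-affine sets \cite{PW}.

\section{Proof of Main Theorem \ref{main}}\label{proof}

A point near $0$ has $q$ images, which form a small regular polygon around $c$. We follow this polygon along one bounded orbit of $c$, as in the binding periods of Benedicks and Carleson \cite{BC}. That orbit stays in $\cD(0,R)$, and this disk is only slightly larger than $T_c$. We show that one vertex enters $T_c$ before the polygon loses its shape.

\subsection{Normalization}
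Divide $z$, $w$ and $c$ by $R$, and keep the same letters. Put $a=|c|$ and $\sigma=1+a$. Then $R^{\beta-1}=\sigma$, and the correspondence becomes
\begin{equation}
(w-c)^q=\sigma^qz^p .
\end{equation}
Outside $\cD(0,1)$, moduli increase along all orbits. The branch taking $z$ to $w$ has derivative $\beta(w-c)/z$, of modulus $\beta\sigma|z|^{\beta-1}$. Since $c\in K_c$, we have $a\leq1$.

For $\mu\in(1,2)$ put
\[
r=\mu^{-1/\beta},\qquad T=\cD(0,r),\qquad\rho=\sigma r^\beta=\sigma/\mu .
\]
Conditions (a) and (b) of Definition \ref{core} now read $\beta\sigma r^{\beta-1}>1$ and $a\leq r+\rho$. The first holds because $\log\beta\geq1-1/\beta>(1-1/\beta)\log\mu$. The second holds because $r,\rho\geq1/\mu>1/2$. It remains to prove that $T\subset K_c$.

\subsection{The choice of constants}\label{constants}
For $\kappa>0$ define
\[
\Phi(t)=m(1,t)+\frac{t^2}2,\qquad
E=1+\frac{\kappa}{2\beta},\qquad
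Y=\frac{\kappa E}{r},\qquad
I=\frac12+\frac{Y}{6(1-Y)} .
\]
The function $\Phi$ is convex and $\Phi(0)=1$.

\begin{lem}\label{num}
If $(p,q)$ is admissible, there are $\mu\in(1,2)$ and $\kappa>0$ such that
\begin{enumerate}
\item $m(1,2/\mu)\leq r$;
\item $\Phi(\kappa/\beta)\leq r$ and $\Phi(2\kappa)\leq r$;
\item $2\kappa+2\kappa^2\leq r$ and $\kappa(1+1/r)\leq\cos\theta$;
\item $Y<1$ and $IE^2\leq(1+r)/(2\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\geq8$, so that $\cos\theta\geq0.923$. Take $\mu=1.21$ and $\kappa=1/4$. Then
\[
r\geq1/\mu>0.826,\qquad r\geq1-\frac{\log\mu}{\beta}\geq1-\frac{0.191}{\beta}.
\]
Since $\mu^2+3=4.4641<4\mu\cos\theta$, we have $m(1,2/\mu)<1/\mu$. This gives (1).

Next, $\Phi(1/4)\leq\sqrt{0.601}+1/32<0.809$. By convexity, $\Phi(\kappa/\beta)\leq1-0.191/\beta$. Also $\Phi(1/2)\leq\sqrt{0.327}+1/8<0.7$. This gives (2).

The left sides in (3) are at most $0.625$ and $0.553$. Finally $E\leq9/8$, $Y<0.341$ and $I<0.587$. So $IE^2<0.75<(1+r)/(2\mu)$, which is (4).

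Now let $q\geq5$, so that $\cos\theta\geq0.809$. Take $\mu=5/4$ and $\kappa=0.3$, and let $\beta\to\infty$. Then $r\to1$, $E\to1$, $Y\to0.3$ and $I\to4/7<1/\mu$. We have $m(1,1.6)<0.99$ and $\Phi(0.6)<0.81$. The left sides in (3) tend to $0.78$ and $0.6$. Lastly,
\[
\Phi(\kappa/\beta)=1-\frac{\kappa\cos\theta}{\beta}+O(\beta^{-2}),\qquad r\geq1-\frac{\log\mu}{\beta},
\]
and $\kappa\cos\theta>0.24>\log\mu$. So (1)--(4) hold for all large $\beta$. We choose $p_0$ so that they hold for $q=5,6,7$ and $p\geq p_0$.
\end{proof}

\begin{lem}\label{conv}
With these constants,
\begin{equation}\label{outer}
m(a,\rho)\leq r .
\end{equation}
Moreover,
\begin{equation}\label{land}
m(x,t)+t^2/2\leq r
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $0\leq x\leq1$ and $\kappa/\beta\leq t\leq2\kappa$;
\item[(ii)] $0\leq x\leq r$ and $0\leq t\leq2\kappa$.
\end{itemize}
\end{lem}

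\begin{proof}
The function $a\mapsto m(a,(1+a)/\mu)$ is convex. At $a=0$ it equals $1/\mu\leq r$. At $a=1$ it is at most $r$, by Lemma \ref{num}(1). This proves \eqref{outer}.

The left side of \eqref{land} is convex in $x$, so it suffices to check the extreme values of $x$. At $x=0$ it is at most $2\kappa+2\kappa^2\leq r$. At $x=1$, in case (i), use Lemma \ref{num}(2) and the convexity of $\Phi$. At $x=r$, in case (ii), Lemma \ref{num}(3) gives
\[
m(r,t)+\frac{t^2}2\leq r-t\cos\theta+\frac{t^2}{2}\Big(1+\frac1r\Big)\leq r .\qedhere
\]
\end{proof}

\subsection{Following the critical orbit}
In this subsection assume that $a>r$. Then $\rho\geq(1+r)/\mu>r$. Fix a bounded orbit $c=x_0,x_1,\dots$, so that $|x_k|\leq1$ for all $k$. As long as $|x_k|>r$, put
\[
v_k=x_{k+1}-c,\qquad b_k=\beta v_k/x_k,\qquad B_0=1,\qquad B_{k+1}=b_kB_k .
\]
Since $|v_k|=\sigma|x_k|^\beta$, we have
\begin{equation}\label{bk}
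|v_k|\geq\rho,\qquad\beta\leq\beta\rho/r\leq|b_k|\leq2\beta .
\end{equation}

Let $0<t<\kappa/\beta$. Let $n$ be the first index for which
\begin{equation}\label{stop}
|x_n|\leq r\qquad\text{or}\qquad|B_n|\,t\geq\kappa/\beta .
\end{equation}
By \eqref{bk}, $1\leq n<\infty$ and $|B_n|\,t\leq2\kappa$.

\begin{lem}[Distortion]\label{dist}
If $|\xi|=t$, then $c+\xi$ has an orbit $x_k+\delta_k$, $0\leq k\leq n$, with
\begin{equation}\label{err}
|\delta_k-B_k\xi|\leq\tfrac12|B_k\xi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $\xi_k=B_k\xi$ and put $\delta_0=\xi$. Suppose that \eqref{err} holds for some $k<n$. Since $|\xi_k|<\kappa/\beta$, we have $|\delta_k|\leq E|\xi_k|$. So $y=\delta_k/x_k$ satisfies $\beta|y|\leq Y<1$. Using the principal power, put
\[
\delta_{k+1}=v_k\big((1+y)^\beta-1\big).
\]
Then $x_{k+1}+\delta_{k+1}=c+v_k(1+y)^\beta$ is an image of $x_k+\delta_k$.

For $0\leq u\leq1$ we have $|1+uy|^{\beta-2}\leq(1-uY)^{-1}$. Indeed, if $\beta\geq2$, the left side is at most $e^{uY}$. If $\beta<2$, it is at most $(1-uY)^{\beta-2}$. Also
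\[
\int_0^1\frac{1-u}{1-uY}\,du=\sum_{j\geq0}\frac{Y^j}{(j+1)(j+2)}\leq I .
\]
Taylor's formula therefore gives
\[
|(1+y)^\beta-1-\beta y|\leq\beta(\beta-1)I|y|^2 .
\]
Now $b_k\delta_k=\beta v_ky$, and $IE^2\leq\rho/2$ by Lemma \ref{num}(4). With \eqref{bk}, this yields
\[
|\delta_{k+1}-b_k\delta_k|\leq\Big(1-\frac1\beta\Big)\frac{I\,|b_k\delta_k|^2}{|v_k|}\leq\Big(1-\frac1\beta\Big)\frac{|\xi_{k+1}|^2}{2}.
\]
On the other hand, \eqref{err} and \eqref{bk} give
\[
|b_k\delta_k-\xi_{k+1}|\leq\frac{|\xi_{k+1}|^2}{2|b_k|}\leq\frac1\beta\cdot\frac{|\xi_{k+1}|^2}{2}.
\]
Adding the last two estimates proves \eqref{err} for $k+1$.
\end{proof}

\subsection{Returning to the disk}
We claim that every $z\in T-\{0\}$ has a finite orbit of positive length which ends in $T$. The images of $z$ are the points $c+\xi$, where $\xi$ runs over a regular $q$-gon of radius $t=\sigma|z|^\beta\in(0,\rho]$. There are three cases.

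\smallskip
\noindent\emph{Case 1: $a\leq r$.} Here $m(a,0)\leq r$. By \eqref{outer} and convexity, $m(a,t)\leq r$. By \eqref{gon}, one image of $z$ lies in $T$.

\smallskip
\noindent\emph{Case 2: $a>r$ and $t\geq\kappa/\beta$.} By Lemma \ref{conv}(i), $m(a,\kappa/\beta)\leq r$. Again \eqref{outer} and convexity give $m(a,t)\leq r$, and one image of $z$ lies in $T$.

\smallskip
\noindent\emph{Case 3: $a>r$ and $t<\kappa/\beta$.} Take $n$ as in \eqref{stop} and put $t'=|B_n|\,t\leq2\kappa$. The points $B_n\xi$ form a regular $q$-gon of radius $t'$. By \eqref{gon}, we can choose $\xi$ with $|x_n+B_n\xi|\leq m(|x_n|,t')$. The orbit of $c+\xi$ given by Lemma \ref{dist} then satisfies
\[
|x_n+\delta_n|\leq m(|x_n|,t')+t'^2/2\leq r .
\]
The last inequality is Lemma \ref{conv}(ii) if $|x_n|\leq r$. Otherwise $t'\geq\kappa/\beta$, and it is Lemma \ref{conv}(i).

\smallskip
This proves the claim. By concatenation, every point of $T$ has an orbit which either reaches $0\in K_c$ or visits $T$ infinitely often. An orbit of the second kind never leaves $\cD(0,1)$, since otherwise it could not return. Thus $T\subset K_c$, and Theorem \ref{main} follows.\qed

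\end{document}
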